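\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\oo}{\mathfrak o}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sR}{{}^*\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Bang--bang representation of $n\times n$ embeddable stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

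\begin{abstract}
We show that for every $n$ there is an integer $N(n)$ such that each embeddable $n\times n$ row-stochastic matrix is a product of at most $N(n)$ elementary row-stochastic matrices. In particular, the embeddable matrices form a semialgebraic set in every dimension. The proof is by induction on $n$. It sorts long products into three regimes, according to how they mix, and rewrites part of the product in each regime.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles the bang--bang problem for non-homogeneous continuous-time Markov processes on an arbitrary finite state space. The problem goes back to the work of Goodman and Johansen \cite{Goodman,JohansenCLT,JohansenBB}. The case of three states was studied by Johansen--Ramsey and Frydman \cite{JR,Frydman80,Frydman83}, and was recently completed by Robert \cite{Robert}.

Consider a family of row-stochastic $n\times n$ matrices $P(s,t)$, $0\leq s\leq t$, that depends continuously on $(s,t)$ and satisfies
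\[
P(s,s)=I,\qquad P(r,s)P(s,t)=P(r,t).
\]
The matrices $P(0,1)$ that arise in this way are called \emph{embeddable}. The simplest ones are the \emph{elementary} row-stochastic matrices
\[
K_{ij}(s)=I+s(E_{ij}-E_{ii}),\qquad i\neq j,\quad 0\leq s<1.
\]

Finite products of elementary matrices are embeddable. In the other direction, an embeddable matrix has positive determinant \cite{Goodman} and is a limit of such products \cite{JohansenCLT}. The bang--bang problem asks whether the limit can be dispensed with, and whether the number of factors can be bounded. Johansen \cite{JohansenBB} obtained finite factorizations in the interior of the set of embeddable matrices. For $n=3$, Johansen and Ramsey \cite{JR} covered the boundary as well, with a bound that depends on the determinant. Frydman \cite{Frydman83} then found a matrix that needs seven factors, and Robert \cite{Robert} proved that seven always suffice. For $n\geq4$ we know of no earlier result that gives even a finite factorization of every embeddable matrix. We prove the following.

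\begin{theorem}\label{thm:main}
For every $n$ there is an integer $N(n)$ such that every embeddable $n\times n$ row-stochastic matrix is a product of at most $N(n)$ elementary row-stochastic matrices.
\end{theorem}

Take $N(n)$ as small as possible. Then $N(n)\geq n(n-1)$ by a dimension count, and $N(3)=7$ by \cite{Frydman83,Robert}. Our proof does not use the three-state results. It relies on compactness, and gives no explicit upper bound for $N(n)$. However, $N(n)$ is the least $N$ for which products of $N+1$ factors are products of $N$ factors. The Tarski--Seidenberg theorem therefore gives:

\begin{corollary}
The embeddable $n\times n$ matrices form a semialgebraic set. The function $N(n)$ is computable, and embeddability is decidable for matrices with algebraic entries.
\end{corollary}

The theorem can also be read geometrically, as is done for triangles in \cite{JR,Robert}. Call a continuous path of labelled simplices \emph{decreasing} if each simplex contains the later ones. Barycentric coordinates turn a decreasing path of nondegenerate simplices into a Markov process, with time reversed. An elementary matrix corresponds to a \emph{pull-in move}, which slides one vertex along an edge.

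\begin{corollary}
A nondegenerate simplex with $n$ vertices that can be reached from a given simplex by a decreasing path can be reached from it by at most $N(n)$ pull-in moves.
\end{corollary}

The analogous statement for planar polygons with at least four vertices is proved in \cite{Polygons}. Our bottlenecks play the role of the degenerate polygons of that paper, where a spare vertex is also used to permute the others. Tao and Yang \cite{TaoYang} bound the length of optimal averaging strategies on a graph, treating disconnected stretches by induction and connected ones by mixing. Our induction has a similar outline. Here, however, convex combinations of products are not available and mixing may be arbitrarily slow, and most of the proof deals with slow mixing. The regions of Section~\ref{sec:slow} are modelled on the decomposition of non-homogeneous chains surveyed in \cite{Sonin}. In Section~\ref{sec:drift} we obtain an approximate Pontryagin costate by Ekeland's method of penalization \cite{Ekeland}.

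\section{Preliminaries}

Inequalities between matrices are entrywise. We write $\one$ for the column of ones, $J$ for the square matrix of ones, $\|\cdot\|$ for the Frobenius norm, and $\sigma_k$ for the $k$-th largest singular value.

\subsection{The homogeneous formulation}

A \emph{letter} is a nonnegative $n\times n$ matrix with at most one nonzero entry off the diagonal. A \emph{word} is a finite sequence of letters, which we often identify with its product. Its \emph{length} is the number of letters that are not diagonal. Let $W_N$ be the set of products of words of length at most $N$, and put $W=\bigcup_NW_N$. A word is \emph{stochastic} if its letters are matrices $K_{ij}(s)$, where we now allow $0\leq s\leq1$. Let $R_N$ be the compact set of products of $N$ such letters.

A letter times a nonnegative diagonal matrix has the form $DK_{ij}(s)$ with $D\geq0$ diagonal. Moving diagonal factors to the left, we get
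\begin{equation}\label{eq:normal}
W_N=\{DP: D\geq0\text{ diagonal},\ P\in R_N\}.
\end{equation}
Thus $W_N$ is closed, and a nonsingular stochastic matrix in $W_N$ is a product of $N$ elementary matrices.

We view a word $X_1\cdots X_L$ as a layered graph. Its nodes are the pairs $(i,t)$ with $0\leq t\leq L$. Each nonzero entry $X_t(i,j)$ is the weight of an edge from $(i,t-1)$ to $(j,t)$. The weight of a path is the product of the weights of its edges. The entries of $P(s,t)=X_{s+1}\cdots X_t$ are then sums of weights of paths.

\begin{lemma}\label{lem:M}
A nonnegative invertible matrix whose inverse has nonpositive off-diagonal entries lies in $W_{n^2}$. This applies to $I+X$ if $X\geq0$ and $X^2\leq X/2$, and to $(I-X)^{-1}$ if $X$ is small with nonnegative off-diagonal entries. The matrices $I+\delta J$ with $\delta>0$, and $I+\varepsilon X$ with $X>0$ and $\varepsilon>0$ small, are interior points of $W_{n^2}$.
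\end{lemma}

\begin{proof}
The inverse is a nonsingular $M$-matrix, so Gaussian elimination writes it as a product of a positive diagonal matrix and $n(n-1)$ matrices $I-tE_{ij}$ with $t\geq0$ (see \cite[Chapter~6]{BP}). If $X^2\leq X/2$, use $(I+X)^{-1}=I-(X-X^2)-(X^3-X^4)-\cdots$. In the last two examples the inverse has strictly negative off-diagonal entries.
\end{proof}

A \emph{network of width $q$} is a product of rectangular matrices with at most $q$ rows and columns, each of which, after padding with zeros, is a $q\times q$ letter with permuted rows. Its length is defined as for words. Restricting a word to at most $q$ nodes at each time gives such a network.

\begin{lemma}\label{lem:perm}
An $n\times n$ product of a network of width $n$ and length $N$ has the form $\tau P$, with $\tau$ a permutation matrix and $P\in W_N$. If it is singular, it lies in $W_{N+c}$, where $c$ depends only on $n$.
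\end{lemma}

\begin{proof}
Conjugation by permutations preserves letters, which gives the first claim. A singular letter factors through a coordinate projection $e\neq I$, so we can write $P=AeB$ with $A,B$ words of total length at most $N$. Then $\tau P=(\tau A\tau^{-1})(\tau e)B$. The matrix $\tau e$ is a product of diagonal matrices and letters $E_{ij}+\sum_{l\neq i,j}E_{ll}$, since one empty position suffices to permute the others.
\end{proof}

For $Q\geq0$, let $\mu(Q)$ be the largest $\mu\in[0,1]$ such that $Q_{ab'}Q_{a'b}\geq\mu\,Q_{ab}Q_{a'b'}$ for all indices. This is Birkhoff's measure of mixing \cite[Chapter~3]{Seneta}. Expanding products shows that $\mu(AQB)\geq\mu(Q)$ for $A,B\geq0$. If $Q$ is stochastic, summing over $b'$ gives
\begin{equation}\label{eq:rows}
Q_{a'b}\geq\mu(Q)\,Q_{ab}.
\end{equation}

\subsection{Bottlenecks}

Let $\B_N$ be the set of products $AB$, with $A,B\in W_N$, in which $A$ has only $\rank(AB)$ nonzero columns. Thus the word passes through a layer of $\rank(AB)$ nodes, its \emph{bottleneck}. Let $\U_N$ be the interior of $\B_N$ relative to $\{\det\geq0\}$, and put $\B=\bigcup_N\B_N$ and $\U=\bigcup_N\U_N$. The sets $W_N$, $\B_N$, $\U_N$ are semialgebraic. They are invariant under transposition and under multiplication by positive diagonal matrices.

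The statement that we prove by induction is the following.

\begin{theorem}\label{thm:ind}
For every $n$ there are $N$ and $m$ such that:
\begin{enumerate}[(a)]
\item $W=W_N$;
\item if $P_1,\dots,P_m\in W$ are positive and each has the same rank as $P_1\cdots P_m$, then $P_1\cdots P_m\in\U$.
\end{enumerate}
\end{theorem}

We first collect some ways of producing elements of $\U$.

\begin{lemma}\label{lem:rankone}
There is $N$, depending only on $n$, such that every positive matrix of rank one lies in $\U_N$.
\end{lemma}

\begin{proof}
After rescaling rows, we must treat stochastic matrices $P$ with $\det P\geq0$ that are close to $\one\pi$, where $\pi>0$ is a probability row vector. The \emph{linear part} of a stochastic matrix is its restriction to the space $V$ of row vectors with sum zero. Give $V$ the inner product for which the vectors $u_i-u_1$ are orthonormal, $(u_i)$ being the standard basis.

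By Lemma~\ref{lem:M} applied to $(I+J/n)/2$, the linear parts of $R_{n^2}$ cover a neighborhood of $I/2$. So there is $j$ such that $2^{-j}$ times any rotation of $V$ is a linear part of $R_{jn^2}$. The products $\prod_{i>1}K_{i1}(s_i)$ give all diagonal linear parts with entries in $[0,1]$, and they have a zero column for each zero entry. By the singular value decomposition, every $T$ with $\det T\geq0$ and $\|T\|\leq4^{-j}$ is therefore the linear part of a stochastic word $P'$ of bounded length with a bottleneck of size $1+\rank T$.

Fix $0<\lambda<\frac12\min_i\pi_i$. If $P$ is close enough to $\one\pi$, its linear part is $\lambda T$ for such a $T$. Then $P-\lambda P'=\one x$ with $x>0$. Hence $P=P'(\lambda I+\one x)$, and Lemma~\ref{lem:M} applies to the second factor.
\end{proof}

\begin{lemma}\label{lem:thick}
For every $N$ there is $N'$ such that $Qg\in\U_{N'}$ whenever $Q\in\B_N$ has no zero row and $g$ is an interior point of $W_{n^2}$.
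\end{lemma}

\begin{proof}
We have $QJ>0$ and $Qg=(I+\varepsilon QJ)\,Q\,(I+\varepsilon JQ)^{-1}g$. Thus $Qg=f_0Qg_0$ with $f_0,g_0$ interior to $W_{n^2}$.

Let $k=\rank Q$. After relabelling, $Q=AeB$, where $A,B\in W_N$ and $e$ projects onto the first $k$ coordinates. Put $T=I_{k-1}\oplus J_{n-k+1}$, so that $Q=(Ae)T(eB)$. Choose nonsingular $A',B'\in W_N$ close to $Ae$ and $eB$. Then $A'TB'$ is close to $Q$ and has the same rank, so it differs from $Q$ by left and right factors close to $I$. Hence $Qg=f_1A'TB'g_1$ with $f_1,g_1$ interior to $W_{n^2}$.

A matrix $P$ close to $Qg$ equals $f_1A'YB'g_1$ with $Y$ close to $T$. Block elimination gives $Y=u(I_{k-1}\oplus Y')u'$, with $u,u'$ close to $I$ and $Y'$ close to $J$. Therefore $P=f_2A'(I_{k-1}\oplus Y')B'g_2$ with nonsingular $f_2,g_2\in W_{n^2}$. If $\det P\geq0$, then $\det Y'\geq0$, and Lemma~\ref{lem:rankone} applies to $Y'$.
\end{proof}

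\begin{corollary}\label{cor:thick}
\begin{enumerate}[(i)]
\item If $Y\in\U$ and $A,B\in W$, and if $AYB$ is positive and has the same rank as $Y$, then $AYB\in\U$.
\item For every $N$ there are $N'$ and $C$ with the following property. Let $0<\delta\leq1/C$, and let $Q\in\B_N$ have rank $k$, row sums in $[\delta,1/\delta]$, and $\sigma_k(Q)\geq\delta$. Then every matrix with nonnegative determinant within distance $\delta^C$ of $Q(I+\delta J)$ lies in $\U_{N'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) For small $\varepsilon>0$ the matrix $Y'=Y(I+\varepsilon BJ)^{-1}$ lies in $\B$, and $AYB=AY'B(I+\varepsilon JB)$. Here $AY'B\in\B$ has no zero row and $JB>0$, so Lemma~\ref{lem:thick} applies.

(ii) For fixed $\delta$ these matrices $Q$ form a compact set, because by \eqref{eq:normal} we may take $B$ stochastic in $Q=AB$. By Lemma~\ref{lem:thick}, the matrices $Q(I+\delta J)$ are then at positive distance from $\{\det\geq0\}\setminus\U_{N'}$. This distance is a semialgebraic function of $\delta$, so for small $\delta$ it exceeds a power of $\delta$ (see \cite[Section~2.6]{BCR}).
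\end{proof}

\subsection{Orders of magnitude}

We use an ultrapower $\sR$ of the reals over a free ultrafilter on $\mathbb N$, with the transfer principle and countable saturation \cite{Goldblatt}. The constants implied by $O(\cdot)$ are finite.

Let $\oo$ be a convex subring of $\sR$, and let $\mm$ be its maximal ideal. Elements of $\mm$ are \emph{negligible}, and the other elements of $\oo$ are \emph{units}. We write
\[
x\lesssim y\ \text{ if }x\in y\oo,\qquad x\ll y\ \text{ if }x\in y\mm,\qquad x\approx y\ \text{ if }x-y\ll y,
\]
and $x\asymp y$ if $x\lesssim y\lesssim x$. For matrices these relations are entrywise. The \emph{reduced rank} of a matrix over $\oo$ is its rank modulo $\mm$, that is, the number of its singular values that are units. A \emph{unit path} is a path whose weight is a unit. We allow $\oo=\sR$, in which case $\approx$ is equality.

\section{Slowly mixing words}\label{sec:slow}

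From now on $n\geq2$, and Theorem~\ref{thm:ind} is assumed for smaller sizes. In this section $\oo$ is arbitrary and words have finitely many letters, with entries in $\sR$. ``Bounded'' means bounded in terms of $n$ alone.

\subsection{Direct sums}

We use the induction hypothesis in the following form.

\begin{lemma}\label{lem:net}
There is $m_0$ such that the following hold for $q<n$.
\begin{enumerate}[(i)]
\item Every network of width $q$ has the same product as a network of width $q$ and bounded length.
\item Let $Y$ be a product of at least $m_0$ networks of width $q$, whose products are square matrices with unit entries. Suppose that these matrices and $Y$ all have reduced rank $r$. Then there is a unit $\delta>0$ with the following property. Let $\|Y'-Y\|\leq\delta$, and if $Y$ is $q\times q$, let $\det Y'$ be zero or have the sign of $\det Y$. Then $Y'$ is the product of a network of width $q$ and bounded length that has a layer of $\rank Y'$ nodes.
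\end{enumerate}
If the given network is a word, so is the new one.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:perm} and Theorem~\ref{thm:ind}(a).

For (ii), work first over $\mathbb R$ in size $q$, where $W$, $\B$ and $\U$ are semialgebraic. Consider the compact set of tuples $A_1,\dots,A_m\in W$ with entries in $[\delta,1/\delta]$ and $\sigma_r(A_1\cdots A_m)\geq\delta$. If $\sigma_{r+1}(A_i)=0$ for all $i$, the product lies in $\U$. By compactness there is $\gamma>0$ such that, whenever $\sigma_{r+1}(A_i)\leq\gamma$ for all $i$, the $\gamma$-neighborhood of the product in $\{\det\geq0\}$ lies in $\B$. As in Corollary~\ref{cor:thick}, we can take $\gamma=\delta^C$ for small $\delta$.

Transfer this statement to $\sR$, with $\delta$ a small unit. After grouping the factors and moving permutations to the front, we get (ii) when $Y$ is $q\times q$. If $Y$ is $p\times p$ with $p<q$, let $V$ be the $p\times q$ matrix that splits one node equally into $q-p+1$ nodes, and let $U$ be the $q\times p$ matrix that merges them again. Then $VU=I_p$. Replacing each factor $A$ by $UAV$ gives singular matrices with unit entries, which lie in $W$ by Lemma~\ref{lem:perm}. Apply the previous case to $UY'V$, and use $Y'=V(UY'V)U$.
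\end{proof}

Suppose that on some time interval a word is a \emph{direct sum}. By this we mean that its nodes, apart from isolated ones, are divided into parts with no edges between them. Each part is a network whose number of nodes varies with time. Let $s<t$ be times at which a part has its least size over $[s,t]$, and let $q$ be its greatest size over $[s,t]$. We may then replace this part, between $s$ and $t$, by any network of width $q$ with end layers of the same size. Indeed, the part can stay idle until a time at which it had size $q$, run the new network while the other parts wait, and stay idle until $t$. The total width never exceeds $n$. Given two times of greatest size, we can also pause the new network between them, at any layer that is no larger than the least size.

We call this operation \emph{surgery}. Our replacements will come from Lemma~\ref{lem:net}, and they will keep the product of the direct sum singular if it was singular. The result is then again a word, at a bounded cost in length. In the singular case this is Lemma~\ref{lem:perm}. In the nonsingular case all edges $(i,t-1)\to(i,t)$ are present, so each part is a word on a fixed set of indices and is replaced by another such word.

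The next lemma produces direct sums.

\begin{lemma}\label{lem:sparse}
Let $\mathcal E$ be a set of edges of a word with product $P$. Suppose that every path from the first layer to the last that uses two edges of $\mathcal E$, at times at least $\ell$ apart, has weight $\ll$ the corresponding entry of $P$. Then the weights of the edges in $\mathcal E$ can be multiplied by finite nonnegative factors, at most $\ell(n^2+1)$ of them nonzero, so that the new product is $\approx P$.
\end{lemma}

\begin{proof}
Divide $\mathcal E$ into $\ell$ groups according to the time modulo $\ell$, and treat the groups in turn. Give the edges of one group multipliers $y_i\geq0$ whose sum is the size of the group. The contribution of the paths that use at most one edge of the group is an affine function of $y$. By Carath\'eodory's theorem, its value at $y=(1,\dots,1)$ is also taken at a point with at most $n^2+1$ nonzero coordinates. The other paths contribute $\ll P$, both before and after the change.
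\end{proof}

\subsection{Approximate shortening}

\begin{proposition}\label{prop:short}
There is $N_0$, depending only on $n$, such that if $Q\in W_{N_0}$ and $\mu(Q)$ is negligible, then $Q\approx Q'$ for some $Q'\in W_{N_0-1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:normal} we may assume that the word is stochastic. Then every node before the last layer has an outgoing unit edge. A \emph{current} on a time interval is a sequence of nonempty sets of nodes $\C(t)$ such that $\C(t+1)$ is the set of endpoints of the unit edges leaving $\C(t)$.

Fix a rapidly increasing function $f$, and put $\ell_0=1$, $\ell_q=f(\ell_{q-1})$, and $N_0=\ell_n$. Let $q\geq1$ be least such that some run of $\ell_q$ letters carries a current $\C$ with all $|\C(t)|\leq q$, and put $\ell=\ell_{q-1}$. The current that starts from a single node of $\C(s)$ lies in $\C$. By the choice of $q$ it reaches size $q$ within $\ell$ steps, and from then on it equals $\C$. Thus
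\begin{equation}\label{eq:all}
\text{any two nodes of $\C$ at times at least $\ell$ apart are joined by a unit path.}
\end{equation}
If $|\C(s)|=|\C(t)|=n$ with $t-s\geq\ell$, then all entries of $P(s,t)$ are units, and so $\mu(Q)$ is a unit. Hence we may pass to a long run on which $|\C(t)|<n$.

Every edge leaving $\C$ has negligible weight. Suppose that a path uses two edges leaving $\C$, or two edges entering $\C$, at times at least $\ell$ apart. Then it has a segment of negligible weight that \eqref{eq:all} allows us to replace by a unit path. So Lemma~\ref{lem:sparse} applies to both sets of edges, and it leaves at most $2\ell(n^2+1)$ edges between $\C$ and its complement. If $f$ grows fast enough, the word is now the direct sum of $\C$ and its complement on a run of as many letters as we wish. Both parts have fewer than $n$ nodes at each time.

If a letter in this run has become diagonal, we are done. Otherwise one part contains many off-diagonal entries. By induction on the number of sizes that this part takes, there are times $s<t$ at which it has its least size over $[s,t]$ and which still enclose many of these entries. Surgery with Lemma~\ref{lem:net}(i) shortens the word.
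\end{proof}

\subsection{Stationary words}

We now show that a word whose orders of magnitude repeat can absorb every negligible relative error that respects its reduced rank.

\begin{proposition}\label{prop:stat}
There are $m_1$ and $N_1$, depending only on $n$, with the following property. Let $P_1,\dots,P_{m_1}$ be words of $N_0$ letters each, with entries in $\oo$, and let $P$ be their product. Suppose that:
\begin{enumerate}[(1)]
\item all products $P_i\cdots P_j$, $i\leq j$, are $\asymp$ the same matrix $w\geq0$, which has a unit entry in each row;
\item each principal submatrix has the same reduced rank in all these products;
\item no subword has a product all of whose entries are units.
\end{enumerate}
Let $k$ be the reduced rank of $P$. Then there are matrices $Q\approx P$ of rank $k$, and all of them lie in $\B_{N_1}$.
\end{proposition}

\begin{proof}
We call the $P_i$ \emph{blocks}. All runs of blocks needed below have bounded length, and this determines $m_1$. Note that $w^2\asymp w$.

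\step{Step 1: regions.}
Call an index $a$ \emph{recurrent} if $w_{aa}$ is a unit. Divide the recurrent indices into classes, putting $a$ and $b$ together if $w_{ab}$ and $w_{ba}$ are units. There is at least one class. Let $e_\alpha$ be the coordinate projection onto the class $\alpha$, and put $e=\sum_\alpha e_\alpha$. Let $r_\alpha$ be the reduced rank of the $\alpha\times\alpha$ submatrix of $P$.

The \emph{region} $\C_\alpha$ consists of the nodes on unit paths that cross a block from $\alpha$ to $\alpha$. A unit path that crosses several blocks from $\alpha$ to $\alpha$ meets every block boundary in $\alpha$. It follows that the regions are disjoint, and that a unit path between two nodes of $\C_\alpha$ stays in $\C_\alpha$. Any two nodes of $\C_\alpha$ separated by a block are joined by such a path. Every region has nodes at every time. By (3), no region fills two layers separated by a block. So we may work within a long run in which all regions have fewer than $n$ nodes at each time, and which avoids the first and last blocks.

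A path across the word from $a$ to $b$ that avoids the regions at $n+1$ inner block boundaries visits some nonrecurrent index $z$ at two of them. Its weight is therefore $\lesssim w_{az}w_{zz}w_{zb}\ll w_{ab}$.

\step{Step 2: preparation.}
Suppose that a path enters $\C_\alpha$ twice, at times at least $2N_0$ apart. The segment between the two entries is not a unit path, but it can be replaced by one. So Lemma~\ref{lem:sparse} lets us remove all edges entering $\C_\alpha$ from a long part of any longer run. Do this for all classes successively. Then delete the nodes outside the regions, except in the last $n+1$ blocks of the resulting run. By Step~1, the new product is still $\approx P$. We obtain a long run on which the word is the direct sum of its regions.

By Ramsey's theorem, this run contains a \emph{split run}. This is a run divided into $2m_0+3$ pieces, each a union of blocks, such that the least and greatest sizes of each region over the run are attained in every piece. Cut a region at one time of least size in each odd-numbered piece. The resulting square factors have unit entries, and by (2) they and their product have reduced rank $r_\alpha$. So Lemma~\ref{lem:net}(ii) and surgery are available for each region in a split run.

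We now modify the word on disjoint runs. For each class $\alpha$ we make an \emph{$\alpha$-run}, in which no edge enters $\C_\alpha$. We arrange that it contains a split run, and that its last block is changed only by removing the edges that enter $\C_\alpha$. To the right of all these we make one more split run. These changes preserve the edges inside the regions and multiply all other weights by finite factors.

\step{Step 3: a bottleneck.}
If $\sum_\alpha r_\alpha<n$, perform surgery on each region in the last split run. Replace its product by a matrix of rank $r_\alpha$ that is $\approx$ it, and let the new network pause at its layer of $r_\alpha$ nodes from the second piece to the next-to-last piece. In all cases we now have a word with product $P'\approx P$ and a layer of $\sum_\alpha r_\alpha$ nodes.

Modulo $\mm$, the recurrent part of $P$ is block triangular. So $P$ has a submatrix with unit determinant, formed from $r_\alpha$ rows and $r_\alpha$ columns of each class. Hence $k=\sum_\alpha r_\alpha=\rank P'$. This proves the existence statement.

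\step{Step 4: moving the slack to the ends.}
Let $v$ be one of $e_\alpha w$, $we$, $ew$, so that $v^2\lesssim v$. Say that $X\geq0$ has \emph{type} $v$ if $X\asymp v$ and $X^2\leq X/4$. If $0\leq X\asymp v$, then $\varepsilon X$ has type $v$ for every small unit $\varepsilon>0$. If $X$ has type $v$, Lemma~\ref{lem:M} gives a unit $\delta>0$ such that
\begin{equation}\label{eq:robust}
I+X'\in W_{n^2}\quad\text{whenever}\quad -\delta v\leq X'-X\leq\delta v.
\end{equation}

Fix $\alpha$, and write the word as $UTV$, where $T$ runs from a block boundary in the middle of the split run to the end of the $\alpha$-run. Since no edge of $T$ enters $\C_\alpha$, we have $Te_\alpha=e_\alpha Te_\alpha$. Also $e_\alpha T\asymp e_\alpha w$. To see the lower bound, take a heaviest path across the original last block, and reach its last node in $\C_\alpha$ by a unit path inside $\C_\alpha$. Similarly $UTe_\alpha\asymp we_\alpha$, since the first block is unchanged.

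For a small unit $\varepsilon>0$ put
\[
U_\alpha=UT(I+\varepsilon e_\alpha T)^{-1}=U(I+\varepsilon Te_\alpha)^{-1}T.
\]
The inserted matrix $(I+\varepsilon Te_\alpha)^{-1}$ differs from $I$ only in its $\alpha\times\alpha$ submatrix, and only slightly. So surgery on $\C_\alpha$ in the split run shows that $U_\alpha$ is a word of bounded length. We have $U_\alpha\lesssim w$ and $U_\alpha e_\alpha\asymp we_\alpha$, and we may assume that $\varepsilon e_\alpha T$ has type $e_\alpha w$. If $\varepsilon'>0$ is a much smaller unit, then \eqref{eq:robust} gives
\[
I+\varepsilon e_\alpha T=(I+\varepsilon'e_\alpha U_\alpha)g_\alpha\quad\text{with }g_\alpha\in W_{n^2}.
\]
Therefore
\[
UTV=U_\alpha(I+\varepsilon'e_\alpha U_\alpha)g_\alpha V=(I+\varepsilon'U_\alpha e_\alpha)\,U_\alpha g_\alpha V.
\]
The word $U_\alpha g_\alpha V$ differs from $UTV$ only within the $\alpha$-run.

Carry this out for all classes, from right to left, with the same small $\varepsilon'$. We get $P'=(I+X)P''$, where $X$ has type $we$, and $P''\asymp w$ is a word of bounded length with a layer of $k$ nodes. Finally, take a still smaller unit $\varepsilon''$ and write $I+X=(I+X_1)(I+\varepsilon''P''e)$. Then
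\begin{equation}\label{eq:ends}
P'=(I+X_1)P''(I+X_2),\qquad X_2=\varepsilon''eP''.
\end{equation}
By \eqref{eq:robust}, the two outer factors remain in $W_{n^2}$ when $X_1$ is changed by a matrix $\ll we$ and $X_2$ by a matrix $\ll ew$.

\step{Step 5: correcting the error.}
Let $Q\approx P$ have rank $k$. Invert the $k\times k$ submatrices of $P'$ and $Q$ chosen in Step~3, and pad the inverses with zeros. This gives $n\times n$ matrices $S$ and $S_0$ such that
\[
P'SP'=P',\qquad QS_0Q=Q,\qquad SP'S_0=S_0.
\]
By Cramer's rule $S,S_0\lesssim ewe$, because each term of a cofactor is a product of entries along one path and some cycles in the set of classes. Put
\[
Y_1=(Q-P')S\ll we,\qquad Y_2=S_0(Q-P')(I-SP')\ll ew.
\]
Then $(I+Y_1)P'=QSP'$ and $QSP'Y_2=Q-QSP'$. Thus $Q=(I+Y_1)P'(I+Y_2)$. Absorbing the two new factors into the outer factors of \eqref{eq:ends}, we find that $Q\in\B_{N_1}$ with $N_1$ bounded.
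\end{proof}

Let $N_2$ and $C_2$ be the constants given by Corollary~\ref{cor:thick}(ii) for $N=N_1$.

\section{Reduction to three regimes}\label{sec:reduction}

Theorem~\ref{thm:ind} will be deduced from the following statement about long words.

\begin{proposition}\label{prop:long}
For every $\ell$ there is $m$ such that the following hold for all positive $P_1,\dots,P_m\in R_\ell$, with product $P$.
\begin{enumerate}[(i)]
\item If each $P_i$ has the same rank as $P$, then $P\in\U$.
\item If $\det P\geq1-1/m$, then $P\in W_{m\ell-1}$.
\end{enumerate}
\end{proposition}

By transfer, it is enough to prove (i) and (ii) over $\sR$ for one infinite $m$. Fix such a word, and call the $P_i$ its \emph{rounds}. By Corollary~\ref{cor:thick}(i), for (i) it suffices to find a run of rounds whose product lies in $\U$. For (ii) it suffices to shorten some subword.

For an interval $\iota$ of rounds, with product $P(\iota)$, put
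\[
\Delta(\iota)=1-\log\mu(P(\iota))\geq1.
\]
This quantity does not increase when $\iota$ is enlarged. An \emph{origin} is a round boundary infinitely far from both ends of the word. Once an origin is chosen, an interval is \emph{finite} if its endpoints are at finite distance from the origin.

\begin{lemma}\label{lem:regimes}
There is an origin for which one of the following holds.
\begin{enumerate}[(1)]
\item \emph{Mixing regime.} There are finite $l$ and $C$ such that $\Delta\leq C$ on every finite interval of $l$ rounds.
\item \emph{Steady regime.} There are finite $l$ and $C$, and an infinite $\lambda$, such that $\Delta\geq\lambda$ on every finite interval and $\Delta\leq C\lambda$ on every finite interval of $l$ rounds.
\item \emph{Drifting regime.} $\Delta$ is infinite on every finite interval. Moreover, for every finite $\iota$ and finite $C$ there is a finite $\iota'$ to the right of $\iota$ with $C\Delta(\iota')<\Delta(\iota)$; or the same holds with ``left'' in place of ``right''.
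\end{enumerate}
\end{lemma}

\begin{proof}
To each origin associate the standard parts, in $[0,\infty]$, of all the numbers $\Delta(\iota)$ and $\Delta(\iota)/\Delta(\iota')$ with $\iota,\iota'$ finite. By saturation, these patterns form a compact metrizable set, which is invariant under the shift of the origin. Choose a minimal closed invariant subset. For positive integers $l$ and $C$, consider the following closed conditions on patterns:
\begin{align*}
(A)\quad&\Delta[0,l]\leq C;\\
(A^+)\quad&\Delta[0,l]/\Delta[i,j]\leq C\quad\text{for all }l\leq i<j;\\
(A^-)\quad&\Delta[0,l]/\Delta[i,j]\leq C\quad\text{for all }i<j\leq0.
\end{align*}
By Baire's theorem, the minimal set has a point whose orbit avoids the relative boundaries of these countably many closed sets. Choose an origin with this pattern. If one of the conditions holds at some shift, it holds on a relatively open set, and so by minimality it recurs with bounded gaps.

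If a condition $(A)$ occurs, we are in case (1). Otherwise $\Delta$ is infinite on all finite intervals. If no condition $(A^+)$ occurs, or no condition $(A^-)$ occurs, we are in case (3).

Suppose that conditions of both kinds occur. For an $(A^+)$ window and an $(A^-)$ window to its right, the two values of $\Delta$ agree up to a fixed finite factor. Hence so do the values on all the $(A^+)$ windows. Every finite interval lies to the right of one of these windows, and every long enough interval contains one. This gives (2).
\end{proof}

\section{The three regimes}

We now prove Proposition~\ref{prop:long} in each regime, and then deduce the main theorem. Times count letters from the origin, and $\mu(s,t)=\mu(P(s,t))$.

\subsection{The mixing regime}

By \eqref{eq:rows}, the product of any $l$ consecutive rounds is a convex combination of a stochastic matrix and a stochastic matrix with equal rows, the latter having weight at least $e^{-C}$. Take a long finite run, and rescale the columns of its last $l$ rounds so that each has largest entry $1$. All entries of that factor then lie in $[e^{-C},1]$. As the run gets longer, its rescaled product approaches the compact set of matrices with equal rows and entries in $[e^{-C},1]$. By Lemma~\ref{lem:rankone}, the product of a long enough run lies in $\U_N$, with $N$ depending only on $n$. This proves both (i) and (ii).

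\subsection{The steady regime}

For $x\in\sR$, let $\nu(x)$ be the standard part of $-\lambda^{-1}\log|x|$, and put $\oo=\{x:\nu(x)\geq0\}$.

For a round boundary $t$, let $c_b$ be the largest entry in column $b$ of the product of the $l$ rounds before $t$. Let $D(t)$ be the diagonal matrix with entries $\max(1,e^{-2C\lambda}/c_b)$. Suppose that $s$ precedes these $l$ rounds. By \eqref{eq:rows}, the entries of $P(s,t)D(t)$ lie in $[e^{-3C\lambda},1]$, and those in one column agree up to a factor $e^{C\lambda}$. They differ from the entries of $P(s,t)$ by at most $e^{-2C\lambda}$.

By Ramsey's theorem, we can choose finite round boundaries $t_0<\dots<t_{m_1}$, as far apart as we like, such that for each minor of $P(t_i,t_j)D(t_j)$ the values of $\nu$ for different $i<j$ are arbitrarily close in $[0,\infty]$. By saturation we can then choose round boundaries $t_i$, possibly infinite, for which these values are equal. We can require at the same time that:
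\begin{itemize}
\item consecutive $t_i$ are more than $l\ell+2N_2$ letters apart, and $t_{m_1}-t_0\leq\lambda$;
\item $\Delta\leq C\lambda$ on the $l$ rounds before each $t_i$, and $\mu(t_0,t_{m_1})\leq e^{1-\lambda}$.
\end{itemize}
Put $Z_i=P(t_{i-1},t_i)D(t_i)$ and $Z=P(t_0,t_{m_1})D(t_{m_1})$. The estimates above give
\[
Z_i\cdots Z_j\approx P(t_{i-1},t_j)D(t_j).
\]

We next shorten the $Z_i$. Apply Proposition~\ref{prop:short} to the words of length $N_0$ with $\mu\leq e^{-\lambda/2}$. These words form an internal set, so by saturation there is a single real $c>0$ such that each can be shortened with relative error at most $e^{-c\lambda}$. After at most $\lambda$ such steps the accumulated relative error is still negligible, and so the bound on $\mu$ persists throughout. Hence each $Z_i$ is $\approx$ a word of length at most $N_0$. Its row sums are $\approx1$, so we may take this word in $R_{N_0}$. These words satisfy the hypotheses of Proposition~\ref{prop:stat}, with (3) holding because $\mu(Z)$ is negligible.

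Let $k$ be the reduced rank of $Z$. Let $\rho>0$ be the least value of $\nu$ on the minors of order $k+1$ of $P(t_i,t_j)D(t_j)$, with $\rho=\infty$ if $k=n$. Since $D(t_1)\geq I$, the Cauchy--Binet formula applied to $P(t_0,t_1)P(t_1,t_2)D(t_2)$ gives $\rho\geq2\rho$. So $\rho=\infty$. As $\sigma_k(Z)$ is a unit, there is a matrix $Z'$ of rank $k$ with $\nu(\|Z-Z'\|)=\infty$.

Put $\delta=e^{-4C\lambda}$ and $Q=Z'(I+\delta J)^{-1}$. Then $Q\approx Z$ and $\rank Q=k$, so $Q\in\B_{N_1}$ by Proposition~\ref{prop:stat}. Since $\|Z-Z'\|\leq\delta^{C_2}$, Corollary~\ref{cor:thick}(ii) gives $Z\in\U_{N_2}$. Thus $P(t_0,t_{m_1})\in\U_{N_2}$, which proves both (i) and (ii).

\subsection{The drifting regime}\label{sec:drift}

By transposing the word and renormalizing it with \eqref{eq:normal}, we may assume that the drift is to the right. This preserves $\Delta$, ranks and lengths. In case (ii) the parameters of the letters have infinitesimal sum, so the new determinant is still at least $1/2$.

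Let $\oo$ consist of the $x$ such that $|x|\leq e^{\Delta(\iota)/C}$ for all finite $\iota$ and all finite $C$. Then $\mu(s,t)$ is negligible for all finite $s<t$. On the other hand, the drift gives:
\begin{equation}\label{eq:drift}
\text{for each finite $s$ and each negligible $y$, we have $y\ll\mu(s,t)$ for all large finite $t$.}
\end{equation}

By Ramsey's theorem we can choose finite round boundaries $t_{-m_1}<\dots<t_0<t_1<\cdots$, as far apart as we like, such that the same minors of $P(t_i,t_j)$ are units for all $i<j$. Shift the origin so that $t_0=0$. Let $H$ be the $0$--$1$ matrix that marks the unit entries of these products. It has no zero row, and $HH=H$ as a Boolean product. Put $Z=P(t_{-m_1},0)$.

We show first that a slight further mixing moves $Z$ into $\U$, and then that the rounds after $Z$ can supply it.

\begin{lemma}\label{lem:inner}
There are a matrix $\bar Z\asymp H$, with entries in $[0,2]$, and a negligible $\eta>0$ such that, with $\varepsilon=\eta^3$,
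\[
Z(I+h\bar Z)(I+\delta J)\in\U_{N_2}\qquad\text{for all negligible $h$ and for }\delta\in\{\varepsilon,\varepsilon/2\}.
\]
\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:short} to replace each of the $m_1$ factors $P(t_{i-1},t_i)$ of $Z$ by a word in $R_{N_0}$ that is $\approx$ it. Then delete all edges of negligible weight. The resulting words satisfy the hypotheses of Proposition~\ref{prop:stat} with $w=H$. Let $\bar Z$ be a matrix of rank $k$ given by that proposition. The entries of $Z-\bar Z$ are negligible, so there is a negligible $\eta>0$ with $\|Z-\bar Z\|\ll\varepsilon^{C_2}$.

For negligible $h$, the matrix $Q=\bar Z(I+h\bar Z)$ has rank $k$ and is $\approx\bar Z$. Hence $Q\in\B_{N_1}$. Its row sums and $\sigma_k(Q)$ are units, so Corollary~\ref{cor:thick}(ii) applies.
\end{proof}

Put $G(h)=(I+h\bar Z)(I+\varepsilon J)$, and let $K_1,K_2,\dots$ be the letters after time $0$. For small matrices $X_0,\dots,X_L$ with nonnegative off-diagonal entries, put
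\[
R(X)=(I-X_0)^{-1}K_1(I-X_1)^{-1}\cdots K_L(I-X_L)^{-1}.
\]
By Lemma~\ref{lem:M}, $R(X)\in W_{L+n^2(L+1)}$.

\begin{proposition}\label{prop:absorb}
There are $L=t_j$, a number $h$ with $|h|\leq n\eta^2$, and $R'\in W_{L+n^2(L+1)}$, such that $P(0,L)=G(h)R'$. If the letters are invertible, we can take $R'=R(X)$ with all $X_t=O(\eta^2)$.
\end{proposition}

\begin{proof}
For each $L$, the matrices that have a factorization as in the first statement form a closed set. Suppose that $P(0,L)$ lies outside it for every $L=t_j$. By saturation, we can then replace the parameter $1$ in all singular letters by a parameter so close to $1$ that this remains true, and that $H$ and \eqref{eq:drift} are unaffected. So it suffices to prove the second statement. Assume that the letters are invertible and that it fails.

\step{Step 1: a costate.}
Let $\pi_t=\one^TK_1\cdots K_t$, so that $0<\pi_t(i)\leq n$. We use the norms
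\[
|X|_t=\max_{i,j}|X(i,j)|\max\Bigl(1,\frac{\pi_t(i)}{\pi_t(j)}\Bigr),\qquad
[M]_t=\sum_{i,j}\pi_t(j)\,|M(j,i)|.
\]
They satisfy $[XM]_t\leq n|X|_t[M]_t$, $[MX]_t\leq n|X|_t[M]_t$, and $[K_tM]_{t-1}\leq[M]_t$.

Fix $L=t_j$ and put $R=P(0,L)$. Note that $R(X)^{-1}$ is a polynomial in $X$. Minimize
\[
\bigl\|R\,R(X)^{-1}-G(h)\bigr\|+\eta\Bigl(|h|+\sum_t|X_t|_t\Bigr)
\]
over all $h$ and all $X_t$ with nonnegative off-diagonal entries. The value at $0$ is $n\eta^3$, so a minimizer has $|h|+\sum_t|X_t|_t\leq n\eta^2$. By our assumption, the first term does not vanish there. The differential of the norm at that point is $Y\mapsto\tr(\Lambda Y)$ for some $\Lambda$ with $\|\Lambda\|=1$.

Write $R(X)^{-1}=V_t(I-X_t)U_t$, where $V_t$ and $U_t$ collect the factors on either side of $I-X_t$, and put $M_t=-U_t\Lambda RV_t$. The derivative of the first term with respect to $X_t$ is $Y\mapsto\tr(M_tY)$, and
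\begin{equation}\label{eq:exact}
(I-X_{t-1})M_{t-1}K_t=K_tM_t(I-X_t),\qquad M_0=-\Lambda+O(\eta^2).
\end{equation}
Minimality in the directions $E_{ij}$, $\pm E_{jj}$ and $\pm h$ gives
\begin{equation}\label{eq:signs}
\pi_t(j)M_t(j,i)\geq-n\eta,\qquad|M_t(j,j)|\leq\eta,\qquad\tr(M_0\bar Z)=O(\eta).
\end{equation}

By \eqref{eq:exact}, the number $d_t=[M_{t-1}K_t-K_tM_t]_{t-1}$ is $O(\eta^2)([M_{t-1}]_{t-1}+[M_t]_t)$. The sums $\pi_{t-1}M_{t-1}\one$ and $\pi_tM_t\one$ differ by at most $d_t$. By \eqref{eq:signs}, $[M_t]_t\leq\pi_tM_t\one+O(\eta)$. Induction on $t$ now gives
\begin{equation}\label{eq:bounds}
[M_t]_t=O(1),\qquad d_t=O(\eta^2),\qquad\|M_0\|\geq1/2,
\end{equation}
with constants that depend on $t$ but not on $L$. By saturation, there is a single family $(M_t)$ that satisfies \eqref{eq:signs} and \eqref{eq:bounds} for all finite $t\geq0$.

\step{Step 2: bounding the costate.}
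By telescoping, for finite $0\leq s<t$,
\begin{equation}\label{eq:inter}
\text{row $j$ of }\ M_sP(s,t)-P(s,t)M_t\ \text{ is }\lesssim\eta/\pi_s(j).
\end{equation}
By \eqref{eq:rows}, $P(s,t)_{jy}\leq\pi_t(y)/\mu(s,t)$. Multiplying \eqref{eq:inter} by $\one$ and using \eqref{eq:signs} and \eqref{eq:bounds}, we see that the entries in row $j$ of $M_s$ are $\lesssim1/\mu(s,t)+\eta/\pi_s(j)$. This holds for every $t$, so by \eqref{eq:drift} they are $\lesssim1+\eta/\pi_s(j)$.

We may therefore change each entry in row $j$ of $M_s$ by an amount $\lesssim\eta/\pi_s(j)$ so that
\[
M_s\geq0,\qquad M_s\lesssim J,\qquad M_s\text{ has zero diagonal}.
\]
This preserves \eqref{eq:inter}, since $\pi_t(y)\geq\pi_s(j)P(s,t)_{jy}$. The matrix $M_0$ still has a unit entry, and $\tr(M_0\bar Z)$ is still negligible.

Let $F$ be the $0$--$1$ matrix that marks the unit entries of $M_0P(0,t_j)$, for $j\geq1$. It is nonzero and independent of $j$. By \eqref{eq:inter} it also marks the unit entries of $P(0,t_j)M_{t_j}$, and hence those of $P(t_i,t_j)M_{t_j}$ for all $0\leq i<j$. In particular $HF=F$ as a Boolean product. Since $\tr(M_0\bar Z)$ is negligible, $F$ has zero diagonal.

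\step{Step 3: descent.}
By \eqref{eq:drift}, we can choose $j$ so that $\theta=\mu(0,t_j)$ satisfies $\eta\ll\theta^2$, and so that all negligible entries of $M_0,K_1,\dots,K_{t_1}$ are $\ll\theta$. A \emph{loop} consists of indices $a_0,\dots,a_d$ with $F(a_d,a_0)=1$ and paths $\Gamma_1,\dots,\Gamma_d$. The path $\Gamma_r$ goes from $(a_{r-1},0)$ to $(a_r,t_i)$ for some $i\geq1$ depending on $r$, and we require that the product of the weights of the paths be $\gtrsim\theta$.

Loops exist. Indeed, since $HF=F\neq0$, there are indices with $H(z,b)=F(b,a)=1$. Then $P(0,t_j)_{ab}\gtrsim\theta$ by \eqref{eq:rows}, which gives a loop with $d=1$.

For each path of a loop, record the time of its last negligible edge, or $0$ if it has none. Choose a loop for which $d$ plus the sum of these times is least. We have $d\geq1$, because $F$ has zero diagonal. Write $a=a_0$, $b'=a_{d-1}$, $b=a_d$, and let $\Gamma_d$ end at time $t_i$. If $\Gamma_d$ is a unit path, then $H(b',b)=1$, so $F(b',a)=1$ and we could drop $\Gamma_d$. Hence $\Gamma_d$ has a last negligible edge, say from $(x,p-1)$ to $(y,p)$. Both $\pi_{p-1}(x)$ and $\pi_p(y)$ are $\gtrsim\theta$, so at these nodes the errors in \eqref{eq:inter} are $\ll\theta$.

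There is a unit path from $(y,p)$ to $(b,t_i)$, and $F(b,a)=1$. So the $(y,a)$ entry of $P(p,t_{i+1})M_{t_{i+1}}$ is a unit. By \eqref{eq:inter} there is an index $c$ such that $M_p(y,c)$ is a unit and $(c,p)$ is joined to $(a,t_{i+1})$ by a unit path. Applying \eqref{eq:inter} to the single letter $K_p$ gives
\[
(M_{p-1}K_p)(x,c)\gtrsim K_p(x,y).
\]
The letter $K_p$ differs from $I$ only in row $x$, and $M_{p-1}(x,x)=0$. Hence row $x$ of $M_{p-1}K_p$ equals row $x$ of $M_{p-1}$. It follows that $M_{p-1}(x,c)\gtrsim K_p(x,y)$. In particular $c\neq x$, and so $K_p(c,c)=1$.

Thus the $(b',c)$ entry of $P(0,p-1)M_{p-1}$ is $\gtrsim$ the weight of $\Gamma_d$. By \eqref{eq:inter}, the same holds for $M_0P(0,p-1)$. So there are an index $a'$ and a path $\Gamma$ from $(a',0)$ to $(c,p-1)$ such that
\[
M_0(b',a')\cdot\operatorname{weight}(\Gamma)\gtrsim\operatorname{weight}(\Gamma_d)\gtrsim\theta.
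\]
Extend $\Gamma$ by unit edges through $(c,p)$ to $(a,t_{i+1})$. All its negligible edges occur before time $p$.

By the choice of $\theta$, the entry $M_0(b',a')$ is a unit, and $\Gamma$ is a unit path up to time $t_1$. Let $(z,t_1)$ be its node at that time. Since $HH=H$, there is $a''$ with $H(a',a'')=H(a'',z)=1$. Then $F(b',a'')=1$, and we can reroute the beginning of $\Gamma$ along a unit path from $(a'',0)$ to $(z,t_1)$. Now $\Gamma,\Gamma_1,\dots,\Gamma_{d-1}$ is a loop with the same $d$ and a smaller sum of times. This contradiction proves the proposition.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:long}. We have
\[
P(t_{-m_1},L)=ZG(h)\,R',\qquad ZG(h)\in\U,\qquad\rank ZG(h)=\rank Z.
\]
Corollary~\ref{cor:thick}(i), with $Y=ZG(h)$, gives (i).

In case (ii) the letters are invertible, the matrices $P(0,t)^{-1}$ are $O(1)$, and
\[
R(X)=\Bigl(I+\sum_tP(0,t)X_tP(0,t)^{-1}+O(\eta^4)\Bigr)P(0,L).
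\]
By Carath\'eodory's theorem, the sum over $t$ is unchanged if we replace $X$ by a suitable $X'=O(\eta^2)$ with at most $n^2+1$ nonzero off-diagonal entries in all, each of them positive. Then $R(X)=(I+O(\eta^4))R(X')$, and $R(X')$ has length at most $L+n^2(n^2+1)$. Since $\varepsilon=\eta^3$, Lemma~\ref{lem:M} gives
\[
(I+\varepsilon J)(I+O(\eta^4))=(I+\tfrac12\varepsilon J)\,g\quad\text{with }g\in W_{n^2}.
\]
By Lemma~\ref{lem:inner}, $P(t_{-m_1},L)$ is therefore a word of length at most $L+2N_2+n^2(n^2+2)$. If the $t_i$ were chosen far enough apart, this is shorter than the original subword. This proves (ii), and completes the proof of Proposition~\ref{prop:long}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ind}]
The case $n=1$ is trivial. For the inductive step, let $m$ be given by Proposition~\ref{prop:long} for $\ell=N_0$.

Consider a real stochastic word of minimal length with a given nonsingular product. Suppose that $N_0$ consecutive letters have a product $Q$ with a zero entry. Since the diagonal of $Q$ is positive, $\mu(Q)=0$. Proposition~\ref{prop:short}, with $\oo=\sR$, then shortens the word, which is impossible. So the word consists of positive rounds of $N_0$ letters, followed by fewer than $N_0$ further letters. By Proposition~\ref{prop:long}(ii), any $m$ consecutive rounds have determinant less than $1-1/m$. The length of the word is thus bounded in terms of a lower bound for its determinant. It follows that $W\cap\{\det>0\}$ is relatively closed in $\{\det>0\}$. In particular, every embeddable matrix lies in $W$.

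Now let $P\in W$ be nonsingular. The set of $t\geq0$ for which $(I-tE_{12})P\in W$ is closed and bounded. Let $t$ be its largest element, and put $P'=(I-tE_{12})P$. Then $P'$ is not an interior point of $W$. If a minimal word for $P'$ had $m$ complete rounds, their product would be an interior point of $W$ by Proposition~\ref{prop:long}(i), and so would $P'$. Hence $P'\in W_{mN_0-1}$ and $P\in W_{mN_0}$. This proves Theorem~\ref{thm:main}.

Every word is a limit of nonsingular words, and $W_{mN_0}$ is closed. This gives Theorem~\ref{thm:ind}(a). Part (b) follows from \eqref{eq:normal} and Proposition~\ref{prop:long}(i), applied with $\ell=mN_0$.
\end{proof}

\end{document}
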